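\documentclass[aps,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniformly convergent perturbation theory for the fractional harmonic oscillator and Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The harmonic oscillator and the Kepler problem are studied with a kinetic energy proportional to $p^{2+\epsilon}$. The perturbation series in $\epsilon$ of all energy levels are proved to converge in one common disc, which depends neither on the quantum numbers nor on the dimension $D\ge3$. Once an explicit scale factor is extracted, the relative error at every order is bounded uniformly over the discrete spectrum. The first- and second-order corrections are given for all states. As a consequence, every hydrogen shell splits into nearly equidistant levels, ordered by the sign of $\epsilon$.
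\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the fractional quantum mechanics of Laskin, the kinetic energy is a power $p^\alpha$ of the momentum \cite{lask00,lask02}. Ordinary quantum mechanics corresponds to $\alpha=2$, and its success makes the neighborhood of this value especially important. For $\alpha\ne2$, the spectra are mostly known through semiclassical, variational or numerical calculations, as for the two-dimensional hydrogen atom in \cite{step19}.

Semay, Tourbez and Keszeli recently set $\alpha=2+\epsilon$ and treated the harmonic oscillator and the Kepler problem to first order in $\epsilon$ \cite{sema26}. They tabulated the corrections for five states of each system, without a general formula, and checked on these states that the envelope theory (ET) \cite{sema13} gives a bound. They also observed that the accuracy decreases with the excitation, and compared this with the quartic perturbation of an oscillator. The series of the latter problem diverges \cite{bend69}. It is thus natural to ask whether the expansion in $\epsilon$ converges, and whether it remains valid for highly excited states.

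Some related results are available. First-order corrections are logarithmic moments, which can be deduced from known momentum expectation values \cite{vana00,dehe21}. In momentum space, the fractional oscillator is a local problem with a power-law potential, and its series is the $\delta$ expansion of Bender \textit{et al.}, who obtained the second order for the one-dimensional ground state \cite{bend88}. Semiclassical studies of such potentials can be found in \cite{dega24,delv26}. Bohr--Sommerfeld rules for complex analytic perturbations are known in the semiclassical limit at regular energies \cite{roub18}. We know of no convergence result that is uniform in the quantum numbers. For the Kepler problem, which is nonlocal in both position and momentum, we know of no result beyond first order.

Our main purpose is to prove that the series of both systems converge, with a radius and a remainder bound common to all states. Our second purpose is to compute the first two orders for all states. The proof gives the existence of the common radius, but not its numerical value.

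The main result is stated in Sect.~\ref{sec:Ham}. The part of the proof shared by both systems is given in Sect.~\ref{sec:meth}. It is completed, and the coefficients are computed, in Sect.~\ref{sec:HO} for the oscillator and in Sect.~\ref{sec:K} for the Kepler problem. Concluding remarks follow in Sect.~\ref{sec:conclu}. Two appendices contain the construction of a change of variable and the quadratures.

\section{Fractional quantum Hamiltonian}
\label{sec:Ham}

As in \cite{sema26}, with $\hbar$, the mass and the strength of the potential set to 1, we consider
\begin{equation}
\label{H}
H=\frac{p^{2+\epsilon}}{2\lambda^\epsilon}+V(r),\qquad V(r)=\frac{r^2}{2}\quad\textrm{(HO)},\qquad V(r)=-\frac1r\quad\textrm{(K)},
\end{equation}
where $\lambda>0$ is a momentum scale. For real $|\epsilon|<1/2$, $H$ is defined by its quadratic form. Any dimension $D\ge3$ is allowed. The eigenvalues with orbital quantum number $l$, in increasing order, are $E_{nl}$ with $n=0,1,\ldots$ We set
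\begin{equation}
\nu=l+\frac D2-1\ge\frac12,\qquad Q=2n+\nu+1\quad\textrm{(HO)},\qquad Q=n+\nu+\frac12\quad\textrm{(K)}.
\end{equation}
In the spirit of \cite{hall89}, an effective quantum number $Z=Z_{nl}(\epsilon)>0$ is defined by the exact relations
\begin{align}
\label{EHO}
E_{nl}&=Z\left(\frac{Z}{\lambda^2}\right)^{\beta},& \beta&=\frac{\epsilon}{4+\epsilon} &&\textrm{(HO)},\\
\label{EK}
E_{nl}&=-\frac{(\lambda Z)^{\beta}}{2Z^2},& \beta&=\frac{\epsilon}{1+\epsilon} &&\textrm{(K)}.
\end{align}
By scaling, $Z_{nl}$ does not depend on $\lambda$, and $Z_{nl}(0)=Q$. We also need the functions
\begin{equation}
\label{v}
v_\epsilon(t)=2e^{2t}-e^{(4+\epsilon)t}\quad\textrm{(HO)},\qquad v_\epsilon(t)=\frac{4}{\left(e^{(1+\epsilon)t}+e^{-t}\right)^2}\quad\textrm{(K)}.
\end{equation}
The ET approximation of \cite{sema26} amounts to replacing $Z$ by $Q(\max v_\epsilon)^{-1/2}=Q\,[1+O(\epsilon^2)]$. The Bohr--Sommerfeld approximation with the Langer correction \cite{lang37} is the positive solution $Z^{\rm BS}_{nl}$ of
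\begin{equation}
\label{BS}
\int\sqrt{Z^2v_\epsilon(t)-\nu^2}\,dt=\pi\left(n+\frac12\right),
\end{equation}
where the integral runs between the two turning points.

A constant is called \emph{absolute} if it is independent of $n$, $l$, $D$, $\lambda$ and $\epsilon$. The letters $C$ and $c$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$.

\begin{theorem}
There is an absolute constant $\rho\in(0,1/2)$ such that, for both systems and all states, $\ln(Z_{nl}/Q)$ extends holomorphically to the disc $|\epsilon|<\rho$, with
\begin{equation}
\label{series}
\ln\frac{Z_{nl}(\epsilon)}{Q}=\sum_{k\ge1}c_k(n,l)\,\epsilon^k,\qquad |c_k(n,l)|\le\rho^{-k}.
\end{equation}
Moreover, $|Z_{nl}-Z^{\rm BS}_{nl}|\le C|\epsilon|/\nu$ for real $|\epsilon|<\rho$.
\end{theorem}

By (\ref{EHO}) and (\ref{EK}), the power series of every energy $E_{nl}$ converges in the same disc. Let $E^{[k]}_{nl}$ be the energy obtained from these formulas when (\ref{series}) is truncated after order $k$. The exponents of $Z$ are at most 3 in modulus, so that
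\begin{equation}
\label{err}
\sup_{n,l,D,\lambda}\left|\ln\frac{E_{nl}}{E^{[k]}_{nl}}\right|\le\frac{3\,(|\epsilon|/\rho)^{k+1}}{1-|\epsilon|/\rho}.
\end{equation}
An unlimited loss of accuracy with the excitation can therefore only come from expanding the explicit powers in (\ref{EHO}) and (\ref{EK}), which produces powers of $\epsilon\ln Q$.

Analytic perturbation theory \cite{kato} cannot be applied directly to (\ref{H}). The form domain changes with $\epsilon$, and the values of $p^{2+\epsilon}$ lie on a spiral when $\epsilon$ is not real. Even for a relatively bounded perturbation, the standard estimate gives a radius of the order of the relative level spacing, which tends to zero like $1/Q$.

\section{The comparison method}
\label{sec:meth}

The idea is to absorb the classical part of the perturbation exactly, by a change of variable adapted to each state. Such changes of variable go back to Miller and Good \cite{mill53}. We need one for complex $\epsilon$, with bounds that hold both when the turning points merge and when they move infinitely far apart. The following lemma is proved in Appendix~\ref{sec:appA}.

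\begin{lemma}
There are constants $\epsilon_1,C>0$ with the following property. For each $\eta\in(0,1)$, there are functions $\xi(\epsilon)$ and $t(\tau;\epsilon)$, holomorphic for $|\epsilon|<\epsilon_1$ and $|\im\tau|<1/2$, and real for real arguments, such that
\begin{equation}
\label{map}
\left[(1+\xi)\,v_\epsilon(t)-\eta\right]t'^2=v_0(\tau)-\eta,\qquad |\xi|+|t(0)|+|t'(\tau)-1|\le C|\epsilon|,
\end{equation}
where $t'=\partial t/\partial\tau$.
\end{lemma}

We use it with $\eta=\nu^2/Q^2$. Two facts will be established for each system in the next sections.

(a) For real $\epsilon$, $Z_{nl}(\epsilon)$ is continuous, and the equation
\begin{equation}
\label{normal}
-\chi''+\left[\nu^2-Z^2v_\epsilon(t)\right]\chi+K_\epsilon\chi=0
\end{equation}
has a nonzero solution in the Sobolev space $H^2(\mathbb R)$ when $Z=Z_{nl}(\epsilon)$. For the oscillator, $K_\epsilon=0$ and $\chi$ decays faster than any exponential at $+\infty$. For the Kepler problem, $K_\epsilon$ is a bounded nonlocal operator and $K_0=\frac14\sech^2t$.

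(b) Write $\chi(t(\tau))=t'^{1/2}u(\tau)$ and $(\tilde K_\epsilon u)(\tau)=t'^{3/2}(K_\epsilon\chi)(t(\tau))$. Then $\tilde K_\epsilon$ extends to a holomorphic family of operators on $L^2(\mathbb R)$ in a disc of absolute radius, with $\|\tilde K_\epsilon\|\le C$.

Let us derive the theorem from these facts. We put
\begin{equation}
\label{zdef}
Z^2=(1+\xi)(Q^2+Qz).
\end{equation}
By (\ref{map}), the Liouville transformation $\chi\mapsto u$ turns (\ref{normal}) into
\begin{equation}
\label{transf}
\left[L-zQv_0+W_0+zW_1\right]u=0,\qquad L=-\frac{d^2}{d\tau^2}+\nu^2-Q^2v_0+K_0,
\end{equation}
with
\begin{equation}
W_0=\tilde K_\epsilon-K_0-\frac{t'''}{2t'}+\frac{3t''^2}{4t'^2},\qquad W_1=\frac{\nu^2}{Q}(1-t'^2).
\end{equation}
These operators are holomorphic in $\epsilon$. Cauchy's estimates for $t''$ and $t'''$, and the Schwarz lemma for $\tilde K_\epsilon-K_0$, give
\begin{equation}
\label{W}
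\|W_0\|\le C|\epsilon|,\qquad\|W_1\|\le C\nu|\epsilon|.
\end{equation}

The next step is to find a space in which $L$ has an absolute spectral gap. Consider the weight
\begin{equation}
w=\nu+Q\left(e^{2\tau}+e^{4\tau}\right)\quad\textrm{(HO)},\qquad w=\nu+Q\sech^2\tau\quad\textrm{(K)}.
\end{equation}
On $\mathcal H=L^2(\mathbb R,w\,d\tau)$, the quadratic form of $L$, with domain $\{u\in\mathcal H:u'\in L^2\}$, is closed and semibounded. It defines a self-adjoint operator $T=w^{-1}L$. By the min-max principle, the dimension of the spectral subspace of $T$ below $\mu$ is the number of negative eigenvalues of $L-\mu w$, for $|\mu|\le1/4$.

The weight is chosen so that $L-\mu w$ remains solvable. The Morse operator $-d^2/d\tau^2-2ae^{2\tau}+b^2e^{4\tau}$ has the eigenvalues $-(a/b-2j-1)^2$. The P\"oschl--Teller operator $-d^2/d\tau^2-(a^2-\frac14)\sech^2\tau$ has the eigenvalues $-(a-j-\frac12)^2$. In both cases $j=0,1,\ldots$, as long as the quantity being squared is positive \cite{flug99}. So we must count the integers $j\ge0$ with $j+\frac12<\mathcal N(\mu)$, where
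\begin{equation}
\mathcal N(\mu)=\frac12\left[\frac{Q^2+\mu Q/2}{\sqrt{Q^2-\mu Q}}-\sqrt{\nu^2-\mu\nu}\right]\quad\textrm{(HO)},\qquad
\mathcal N(\mu)=\sqrt{Q^2+\mu Q}-\sqrt{\nu^2-\mu\nu}\quad\textrm{(K)}.
\end{equation}
We have $\mathcal N(0)=n+\frac12$ and $0<\mathcal N'(\mu)<2$ for $|\mu|\le1/4$. The count is thus $n$ for $\mu\le0$ and $n+1$ for $\mu>0$. Hence, for every state, the spectrum of $T$ in $(-1/4,1/4)$ consists of the simple eigenvalue 0.

Let $\langle\cdot\rangle$ denote the mean value in the corresponding eigenfunction, normalized in $L^2(d\tau)$. The operator $-d^2/d\tau^2-Z^2v_0+K_0$ has the eigenvalue $-(Z-Q+\nu)^2$, so the Hellmann--Feynman theorem gives $Q\langle v_0\rangle=\nu$. For the oscillator, $\langle v_0'\rangle=0$ also gives $\langle e^{2\tau}\rangle=\langle e^{4\tau}\rangle=\langle v_0\rangle$. Therefore
\begin{equation}
\label{theta}
\theta:=\frac{Q\langle v_0\rangle}{\langle w\rangle}=\frac13\quad\textrm{(HO)},\qquad\theta=\frac12\quad\textrm{(K)}.
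\end{equation}

Equation (\ref{transf}) states that 0 is an eigenvalue of
\begin{equation}
T(\epsilon,z)=T-z\,\frac{Qv_0}{w}+w^{-1}(W_0+zW_1).
\end{equation}
Since $|Qv_0|\le2w$ and $w\ge\nu$, (\ref{W}) shows that the norm of $T(\epsilon,z)-T$ in $\mathcal H$ is at most $C(|z|+|\epsilon|/\nu)$. Ordinary analytic perturbation theory \cite{kato} now applies. When $|\epsilon|$ and $|z|$ are below an absolute constant, the spectrum of $T(\epsilon,z)$ in $|\mu|<1/8$ is a single eigenvalue $\mu(\epsilon,z)$, holomorphic in both variables. As $T$ is self-adjoint, $|\mu(\epsilon,0)|\le C|\epsilon|/\nu$. By (\ref{theta}) and Cauchy's estimates,
\begin{equation}
|\mu(\epsilon,z)-\mu(\epsilon,0)+\theta z|\le C|z|\,(|z|+|\epsilon|).
\end{equation}
Rouch\'e's theorem then gives absolute constants $z_1$ and $\rho$ such that, for $|\epsilon|<\rho$, $\mu(\epsilon,\cdot)$ has exactly one zero $z(\epsilon)$ in $|z|<z_1$. This zero is simple, hence holomorphic in $\epsilon$, and
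\begin{equation}
\label{zbound}
|z(\epsilon)|\le C|\epsilon|/\nu\le z_1/2.
\end{equation}

It remains to identify this zero with the physical level. For real $\epsilon$, let $z_*(\epsilon)$ be defined by (\ref{zdef}) with $Z=Z_{nl}(\epsilon)$. It is continuous and $z_*(0)=0$. By (a), $u$ belongs to the form domain of $T$ and solves (\ref{transf}). Hence $|z_*|<z_1$ implies $z_*=z(\epsilon)$, and so $|z_*|\le z_1/2$. By continuity, $z_*=z$ on the whole interval $(-\rho,\rho)$. Thus
\begin{equation}
\label{final}
\ln\frac{Z_{nl}}{Q}=\frac12\ln(1+\xi)+\frac12\ln\left(1+\frac{z(\epsilon)}{Q}\right).
\end{equation}
After $\rho$ is decreased, the right-hand side is holomorphic and bounded by 1, which gives (\ref{series}). Finally, $Z=Q$ solves (\ref{BS}) for $\epsilon=0$, so (\ref{map}) shows that $Z^{\rm BS}_{nl}=Q\sqrt{1+\xi}$. The last assertion of the theorem follows from (\ref{zbound}).

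The coefficients are most easily computed in a Sturmian basis, which avoids the continuum. Consider a problem $\mathcal A\varphi=\Lambda\,\omega\varphi$, with $\mathcal A>0$ and a positive weight $\omega=\omega_0(1+\delta f+\delta^2\tilde f+\cdots)$. Suppose that $\mathcal A^{-1/2}\omega\mathcal A^{-1/2}$ is compact and depends smoothly on $\delta$ in norm. Let $\Lambda_m$ be the eigenvalues at $\delta=0$, assumed simple, and take matrix elements between the eigenfunctions normalized with the weight $\omega_0$. Then $1/\Lambda$ is an eigenvalue of the matrix $(\omega/\omega_0)_{km}/\sqrt{\Lambda_k\Lambda_m}$, and the Rayleigh--Schr\"odinger formula gives
\begin{equation}
\label{RS}
\ln\frac{\Lambda}{\Lambda_n}=-\delta f_{nn}-\delta^2\left[\tilde f_{nn}-\frac12f_{nn}^2+\sum_{m\ne n}\frac{\Lambda_nf_{mn}^2}{\Lambda_m-\Lambda_n}\right]+O(\delta^3).
\end{equation}

\section{Perturbative results for the harmonic oscillator}
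\label{sec:HO}

In momentum space, $r^2=-\Delta_p$. We write the radial function as $p^{1-D/2}\chi(t)$, with $p=p_*e^t$ and $p_*^{4+\epsilon}=\lambda^\epsilon Z^2$. By (\ref{EHO}), $Ep_*^2=Z^2$, and the radial equation is (\ref{normal}) with $K_\epsilon=0$. The eigenfunction behaves as $e^{\nu t}$ at $-\infty$ and decays faster than any exponential at $+\infty$.

With the variable $x=(1-\beta)Ze^{2t/(1-\beta)}$, the same equation reads
\begin{equation}
\label{SturmHO}
\left[-\left(2x\frac{d}{dx}\right)^2+\tilde\nu^2+x^2\right]\chi=2\Lambda x^{1-\beta}\chi,\qquad\tilde\nu=(1-\beta)\nu,\qquad\Lambda=[(1-\beta)Z]^{1+\beta}.
\end{equation}
The form domain of the operator $\mathcal A$ on the left does not depend on $\tilde\nu>0$. The function $x^{1-\beta}/(1+x^2)$ and its derivatives in $\beta$ are bounded and vanish at $0$ and $\infty$. So $\mathcal A^{-1/2}x^{1-\beta}\mathcal A^{-1/2}$ is compact and smooth in $(\tilde\nu,\beta)$. In particular, $Z_{nl}$ is continuous. This proves (a), and (b) is trivial.

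We apply (\ref{RS}) at fixed $\tilde\nu$, with $\delta=\beta$, $f=-\ln x$ and $\tilde f=\frac12\ln^2x$. The unperturbed functions are $x^{\tilde\nu/2}e^{-x/2}L_m^{\tilde\nu}(x)$, and $\Lambda_m=2m+\tilde\nu+1$. By completeness, $\tilde f_{nn}-\frac12f_{nn}^2=\frac12\sum_{m\ne n}f_{mn}^2$. The matrix elements (\ref{Lag}) then give
\begin{equation}
\ln\Lambda=\ln(Q-\beta\nu)+\beta\,\psi(n+\nu+1-\beta\nu)-\frac{\beta^2}{2}S^{\rm HO}_{nl}+O(\beta^3),
\end{equation}
where $\psi$ is the digamma function and
\begin{equation}
S^{\rm HO}_{nl}=\sum_{m\ge0,\ m\ne n}\frac{m+n+\nu+1}{(m-n)^3}\,\frac{h_{\min(m,n)}}{h_{\max(m,n)}},\qquad h_m=\frac{\Gamma(m+\nu+1)}{m!}.
\end{equation}
Returning to $Z$ and $\epsilon$, we obtain for all states
\begin{align}
\label{c1HO}
c_1&=\frac14\left[\psi(n+\nu+1)+\frac{2n+1}{Q}-\ln Q\right],\\
\label{c2HO}
c_2&=\frac1{32}\left[3-16c_1-\frac{\nu^2}{Q^2}-2\nu\,\psi'(n+\nu+1)-S^{\rm HO}_{nl}\right].
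\end{align}

For $D=3$, (\ref{c1HO}) means that the coefficient tabulated in \cite{sema26} is
\begin{equation}
A_{nl}=\sum_{j=0}^{n+l}\frac{2}{2j+1}+\frac{2n+1}{Q}.
\end{equation}
For instance, $A_{00}=8/3$, $A_{10}=74/21$ and $A_{02}=352/105$, as found there. The inequality $\psi(y)>\ln(y-1/2)$ gives
\begin{equation}
4c_1>1-\frac\nu Q+\ln\frac{1+\nu/Q}{2}>0.
\end{equation}
The ET corresponds to $c_1=0$, and the energy increases with $Z$. So, for every state, the first-order ET correction is a lower bound on the exact one if $\epsilon>0$, and an upper bound if $\epsilon<0$.

\section{Perturbative results for the Kepler problem}
\label{sec:K}

We write $p=p_*e^t$ with $p_*^{1+\epsilon}=\lambda^\epsilon/Z$, so that (\ref{EK}) becomes $E=-p_*^{2+\epsilon}/(2\lambda^\epsilon)$. The operator $p^{-1/2}r^{-1}p^{-1/2}$ commutes with dilations and is diagonalized by the Mellin transform \cite{herb77,yafa99}. In the partial wave $l$, identified with $L^2(\mathbb R,dt)$, it equals $\mathcal A(\hat s)^{-1}$, where $\hat s=-i\,d/dt$ and
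\begin{equation}
\label{A}
\mathcal A(s)=g(\nu+is)\,g(\nu-is),\qquad g(q)=\sqrt2\,\frac{\Gamma(q/2+3/4)}{\Gamma(q/2+1/4)}.
\end{equation}
By the Birman--Schwinger principle, $Z_{nl}$ is then the $(n+1)$th eigenvalue of
\begin{equation}
\label{SturmK}
\mathcal A\varphi=Z\omega\varphi,\qquad\omega(t)=\frac{2}{e^{(1+\epsilon)t}+e^{-t}}=\sqrt{v_\epsilon(t)}.
\end{equation}
Both $1/\mathcal A(s)$ and $\omega(t)$ are bounded and vanish at infinity, and $\omega$ is smooth in real $\epsilon$ for the supremum norm. So $\mathcal A^{-1/2}\omega\mathcal A^{-1/2}$ is compact and smooth in $\epsilon$, and $Z_{nl}$ is continuous.

To reach the form (\ref{normal}), we iterate (\ref{SturmK}), which gives
\begin{equation}
\label{sq}
\mathcal A\,\omega^{-1}\mathcal A\varphi=Z^2\omega\varphi,\qquad\omega^{-1}=\frac12\sum_be^{2bt},\qquad b\in\left\{-\frac12,\frac{1+\epsilon}{2}\right\}.
\end{equation}
In the strip $|\im s|\le3/4$, the function $\mathcal A(s)$ is holomorphic, has no zeros, and grows like $|s|$. A shift of the Fourier contour therefore gives $e^{\pm bt}\mathcal A(\hat s)h=\mathcal A(\hat s\pm ib)e^{\pm bt}h$ whenever $h$ and $e^{\pm bt}h$ are in $H^1$. The same rule holds for $\mathcal A^{-1}$ with $L^2$ in place of $H^1$. Since $\varphi=Z\mathcal A^{-1}\omega\varphi$ and $e^{bt}\omega$ is bounded, $\varphi$ and $e^{bt}\varphi$ are in $H^1$, and then in $H^2$. The rule can thus be applied to $h=\varphi$ and to $h=e^{2bt}\mathcal A\varphi=Ze^{2bt}\omega\varphi$. With $j_b=e^{bt}\sqrt{\omega/2}$ and $\chi=\omega^{-1/2}\varphi\in H^2$, (\ref{sq}) becomes
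\begin{equation}
\label{sq2}
\sum_bj_b\,\mathcal A(\hat s-ib)\mathcal A(\hat s+ib)\,j_b\chi=Z^2v_\epsilon\chi.
\end{equation}

Because $g(q+\frac12)g(q-\frac12)=q$, the product $\mathcal A(s-ib)\mathcal A(s+ib)$ equals $s^2+\nu^2$ for $b=\pm1/2$. For $b=(1+\epsilon)/2$, we write it as $s^2+\nu^2+\mathcal R(s)$. Since $\sum_bj_b^2=1$, we have $\sum_bj_b\hat s^2j_b=\hat s^2+\sum_bj_b'^2$. So (\ref{sq2}) is (\ref{normal}) with
\begin{equation}
\label{Keps}
K_\epsilon=\frac{(2+\epsilon)^2}{4}\,j^2(1-j^2)+j\,\mathcal R(\hat s)\,j,\qquad j(t)=\left(1+e^{-(2+\epsilon)t}\right)^{-1/2}.
\end{equation}
At $\epsilon=0$, $\mathcal R=0$ and $K_0=\frac14\sech^2t$. This proves (a).

To prove (b), we continue the kernel of $\mathcal R(\hat s)$ to complex arguments. Let $\epsilon$ be complex with $|\epsilon|\le1/2$, and let $b=(1+\epsilon)/2$. The poles of $g(q+b)g(q-b)$ lie within $1/4$ of the negative integers. They are thus outside the sector $\Sigma=\{|\arg(q-\frac14)|\le3\pi/4\}$, and so is the origin. Stirling's series gives $g(q)=q^{1/2}[1+1/(16q^2)+O(q^{-4})]$. Hence
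\begin{equation}
\label{Stir}
\left|g(q+b)g(q-b)-q-\frac{r_0}{q}\right|\le\frac{C}{|q|^3}\quad\textrm{on }\Sigma,\qquad r_0=\frac{1-4b^2}{8}.
\end{equation}
In the region $|\im s|\le\nu/2+|\re s|$, both numbers $q_\pm=\nu\pm is$ belong to $\Sigma$, and $|q_\pm|\asymp\nu+|s|$. We multiply the expansions (\ref{Stir}) at $q_+$ and $q_-$, and use $q_+/q_-+q_-/q_+=4\nu^2/(q_+q_-)-2$. This gives
\begin{equation}
\label{Rb}
|\mathcal R(s)+2r_0|\le\frac{C\nu^2}{(\nu+|s|)^2}
\end{equation}
in that region. So $\mathcal R(\hat s)+2r_0$ is the convolution with the even function
\begin{equation}
\kappa(y)=\frac1{2\pi}\int e^{isy}\,[\mathcal R(s)+2r_0]\,ds.
\end{equation}
For $y>0$, the contour can be moved to $\im s=\nu/2+|\re s|$. On this contour, $\im(sy)\ge c\nu|y|$ for all complex $y$ with $|\arg y|\le\pi/8$. Thus $\kappa$ extends holomorphically in $(y,\epsilon)$ to the two sectors $|\arg(\pm y)|<\pi/8$, and (\ref{Rb}) gives
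\begin{equation}
\label{kb}
|\kappa(y)|\le C\nu e^{-c\nu|y|}.
\end{equation}

The operator $\tilde K_\epsilon$ is the sum of the multiplication by $t'^2[(2+\epsilon)^2j^2(1-j^2)/4-2r_0j^2]$ and of the integral operator with kernel
\begin{equation}
t'(\tau)^{3/2}j(t(\tau))\;\kappa\big(t(\tau)-t(\tilde\tau)\big)\;j(t(\tilde\tau))\,t'(\tilde\tau)^{3/2}.
\end{equation}
Let $\tau,\tilde\tau$ be real and $\epsilon$ be small and complex. By (\ref{map}), $|(2+\epsilon)t(\tau)-2\tau|\le C|\epsilon|(1+|\tau|)$. So $(2+\epsilon)t(\tau)$ stays in the domain $\Omega$ of Appendix~\ref{sec:appA}, and $j(t(\tau))$ is bounded and holomorphic in $\epsilon$. Also, $t(\tau)-t(\tilde\tau)$ differs from $\tau-\tilde\tau$ by at most $C|\epsilon||\tau-\tilde\tau|$, so that (\ref{kb}) applies. The kernel is therefore holomorphic in $\epsilon$ and bounded by $C\nu e^{-c\nu|\tau-\tilde\tau|}$. The integral of this bound is an absolute constant, and (b) follows from Young's inequality. This completes the proof of the theorem.

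Let us now compute the coefficients. At $\epsilon=0$, the solutions of (\ref{SturmK}) are Fock's functions \cite{fock35,dehe21},
\begin{equation}
\varphi_m\propto(1-x^2)^{(2\nu+1)/4}\,C_m^{\nu+1/2}(x),\qquad x=\tanh t,
\end{equation}
with eigenvalues $N_m=m+\nu+1/2$. In (\ref{RS}), we have $\delta=\epsilon$, $f=-t(1+x)/2$ and $\tilde f=t^2x(1+x)/4$. The function $t$ connects states of opposite parity in $x$, and $xt$ connects states of equal parity. In particular, $4\tilde f_{nn}=\sum_m(xt)_{mn}^2$. We obtain for all states
\begin{equation}
\label{cK}
c_1=\frac{B_{nl}}{2},\qquad c_2=-\frac{B_{nl}^2}{8}-\frac{S^{\rm K}_{nl}}{4},
\end{equation}
with
\begin{align}
\label{B}
B_{nl}&=(xt)_{nn}=\frac{n+1}{2Q+1}+\frac{n}{2Q-1}=1-\frac{4Q\nu}{4Q^2-1},\\
\label{SK}
S^{\rm K}_{nl}&=\sum_{m-n\ {\rm odd}}\frac{Q\,t_{mn}^2}{m-n}+\sum_{m-n\ {\rm even},\ m\ne n}\frac{N_m\,(xt)_{mn}^2}{m-n}.
\end{align}
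The matrix elements are given explicitly in (\ref{Geg1}) and (\ref{Geg2}). For $D=3$, (\ref{B}) reproduces the five values $1/3$, $11/15$, $1/5$, $131/143$ and $1/13$ of \cite{sema26}. As $B_{nl}>0$, the first-order ET bound again holds for every state.

Since $2\nu$ is an integer, the terms with $m>n$ in each sum of (\ref{SK}) are rational functions of $m$, with rational coefficients and with poles of order at most 3 at integers. By partial fractions, $c_2$ is always a rational linear combination of $1$, $\ln2$, $\pi^2$ and $\zeta(3)$. For the ground state in $D=3$,
\begin{align}
S^{\rm K}_{00}&=\sum_{N=2,4,\ldots}\frac{4}{(N-1)^3(N+1)^2}+\sum_{N=3,5,\ldots}\frac{4N}{(N-1)(N^2-4)^2}\nonumber\\
&=\left(\frac78\zeta(3)-\frac{3\pi^2}{16}+\frac54\right)+\left(\frac{\pi^2}{12}-\frac49\ln2-\frac7{27}\right),
\end{align}
so that
\begin{equation}
Z_{00}=1+\frac\epsilon6-\left(\frac{7\zeta(3)}{32}-\frac{5\pi^2}{192}-\frac{\ln2}{9}+\frac{107}{432}\right)\epsilon^2+O(\epsilon^3).
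\end{equation}

The method also controls the removal of the degeneracy. For two neighboring levels of the shell $Q=n+\nu+3/2$, and for real $|\epsilon|$ below an absolute constant,
\begin{equation}
\label{split}
\left|\ln\frac{E_{n,l+1}}{E_{n+1,l}}-\frac{4Q\epsilon}{4Q^2-1}\right|\le\frac{C\epsilon^2}{Q}.
\end{equation}
To see this, note that (\ref{map}) gives $\int\sqrt{(1+\xi)v_\epsilon-\eta}\,dt=\int\sqrt{v_0-\eta}\,d\tau$ for every $\eta\in(0,1)$, the integrals being taken between the turning points. We differentiate in $\sqrt\eta$, change the variable from $t$ to $\tau$, and use (\ref{periods}). The result is
\begin{equation}
\label{dxi}
\frac12\frac{\partial\ln(1+\xi)}{\partial\sqrt\eta}=\frac{Y}{\pi+\sqrt\eta\,Y},\qquad Y=\sqrt\eta\int\frac{t'^2-1}{\sqrt{v_0-\eta}}\,d\tau.
\end{equation}
The function $Y$ is holomorphic in $\epsilon$, and $|Y|\le C|\epsilon|$ by (\ref{periods}). So the derivative in (\ref{dxi}) differs from its part linear in $\epsilon$ by at most $C\epsilon^2$. The values of $\sqrt\eta$ for the two levels differ by $1/Q$. By (\ref{zbound}), the last term of (\ref{final}) also differs from its linear part by at most $C\epsilon^2/Q$. Hence $\ln(Z_{n+1,l}/Z_{n,l+1})$ is within $C\epsilon^2/Q$ of its linear part, which is $2Q\epsilon/(4Q^2-1)$ by (\ref{cK}) and (\ref{B}). Multiplication by $2-\beta$ gives (\ref{split}).

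There is thus one interval of $\epsilon$ in which all shells split into nearly equidistant levels. Within a shell, the energy increases with $l$ if $\epsilon<0$ and decreases if $\epsilon>0$. The ratio in (\ref{split}) is exactly independent of $\lambda$, unlike the ground-state shift used in \cite{sema26} to constrain the parameters. For example, $E_{2p}/E_{2s}=1+8\epsilon/15+O(\epsilon^2)$ in $D=3$.

\section{Concluding remarks}
\label{sec:conclu}

For the harmonic oscillator and the Kepler problem, the expansion of the fractional energy levels around $\alpha=2$ converges in a disc common to all bound states. The truncation error (\ref{err}) is uniform in the quantum numbers, the dimension and the momentum scale. The first two orders are given for all states by (\ref{c1HO}), (\ref{c2HO}) and (\ref{cK}), and the Bohr--Sommerfeld rule gives the effective quantum number to within $C|\epsilon|/\nu$.

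The constants $\rho$ and $C$ have not been evaluated, so (\ref{err}) is not yet a numerical error bar. The optimal radius and the nature of the nearest singularities in $\epsilon$ remain to be determined. A comparison of (\ref{split}) with spectroscopic data would also require the relativistic and radiative corrections, which are absent from (\ref{H}).

\appendix

\section{Construction of the change of variable}
\label{sec:appA}

We prove the lemma with the implicit function theorem. All constants are independent of $\eta$. Let $\mathcal S$ be the strip $|\im\tau|<1/2$. In this appendix, $x=\re\tau$, $F=v_0-\eta$, and
\begin{equation}
M(x)=\max(e^{2x},e^{4x})\quad\textrm{(HO)},\qquad M(x)=e^{-2|x|}\quad\textrm{(K)},\qquad P=M+\eta.
\end{equation}
The interval $J=\{x:M(x)\ge\eta\}$ contains 0. If $d(x)$ is the distance from $x$ to $J$, then $M=\eta e^{-2d}$ outside $J$. On $\mathcal S$, we have $|v_0|+|v_0'|\le CM$. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of holomorphic functions on $\mathcal S$ with the norms
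\begin{equation}
\|y\|_{\mathcal X}=\sup_{\mathcal S}|y'|+\sup_J|y|,\qquad\|G\|_{\mathcal Y}=\sup_{\mathcal S}\frac{|G|}{P}.
\end{equation}

\emph{The nonlinear equation.} The function $\Theta(\sigma)=\ln(1+e^\sigma)$ continues from the real axis to the domain $\Omega=\{|\im\sigma|<1+|\re\sigma|\}$. There, $\Theta'$ is bounded, $\Theta$ is bounded for $\re\sigma\le0$, and $\Theta-\sigma$ is bounded for $\re\sigma\ge0$. We look for $t$ in the form
\begin{equation}
\label{ansatz}
t=\sigma-\beta\,\Theta(\sigma),\qquad\sigma=\tau+y(\tau),\qquad y\in\mathcal X,
\end{equation}
with $\beta$ as in (\ref{EHO}) and (\ref{EK}). Then
\begin{equation}
v_\epsilon(t)=2e^{2\sigma-2\beta\Theta}-e^{4\sigma+\epsilon(\sigma-\Theta)}\quad\textrm{(HO)},\qquad
v_\epsilon(t)=4\left[e^{\sigma+\epsilon(\sigma-\Theta)}+e^{-\sigma+\beta\Theta}\right]^{-2}\quad\textrm{(K)}.
\end{equation}
On each half of $\Omega$, the dominant exponential is only multiplied by a factor $1+O(\epsilon)$. In particular, the last bracket differs from $2\cosh\sigma$ by at most $C|\epsilon|e^{|\re\sigma|}$, while $|\cosh\sigma|\ge ce^{|\re\sigma|}$ on $\Omega$. So, in both cases, $|v_\epsilon(t)|\le CM(\re\sigma)$ for $\sigma\in\Omega$ and small complex $\epsilon$.

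If $\|y\|_{\mathcal X}<1/4$, then $|y(\tau)|\le(1+d)/4\le(1+|x|)/4$, so that $\sigma\in\Omega$. As $\ln M$ has Lipschitz constant at most 4, we also have $M(\re\sigma)\le e^{1+d}M(x)\le eP(x)$. Consequently,
\begin{equation}
\Phi(y,\xi,\epsilon)=\left[(1+\xi)v_\epsilon(t)-\eta\right]t'^2-F
\end{equation}
maps a ball of fixed radius in $\mathcal X\times\mathbb C^2$ into a ball of fixed radius in $\mathcal Y$. It is bounded, and holomorphic at each fixed $\tau$, so it is holomorphic. It vanishes at the origin, where its derivative in $(y,\xi)$ is
\begin{equation}
\mathcal L(y,\xi)=2Fy'+F'y+\xi v_0.
\end{equation}

We show below that $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$. By Cauchy's estimates, the map $(y,\xi)\mapsto(y,\xi)-\mathcal L^{-1}\Phi$ is then a contraction of a fixed small ball when $|\epsilon|<\epsilon_1$. Its fixed point is holomorphic in $\epsilon$ and has norm at most $C|\epsilon|$. By uniqueness, it is real for real arguments. With (\ref{ansatz}), this gives (\ref{map}).

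\emph{The turning points.} The only zeros of $F$ in $\mathcal S$ are the simple real zeros $\tau_-<0<\tau_+$, and
\begin{equation}
F=\sinh(\tau-\tau_-)\sinh(\tau_+-\tau)\times\begin{cases}4\sqrt\eta\,e^{2\tau}&\textrm{(HO)},\\ \eta\sech^2\tau&\textrm{(K)}.\end{cases}
\end{equation}
We have $e^{2\tau_-}\asymp\eta$ in both cases, with $e^{2\tau_+}\asymp1$ (HO) or $\tau_+=-\tau_-$ (K). So $d(\tau_\pm)\le C$. Since $|\sinh\tau|\asymp\min(1,|\tau|)\,e^{|x|}$ on $\mathcal S$, it follows that
\begin{equation}
\label{Fsize}
|F|\asymp P\,\delta_-\delta_+,\qquad\delta_\pm=\min(1,|\tau-\tau_\pm|).
\end{equation}
On the interval $I=[\tau_-,\tau_+]$, elementary integrations give for the Kepler problem
\begin{equation}
\label{periods}
\int_I\frac{v_0\,d\tau}{\sqrt F}=\sqrt\eta\int_I\frac{d\tau}{\sqrt F}=\pi.
\end{equation}
For the oscillator, $\pi$ is replaced by $\pi/2$.

\emph{The linear equation.} Let $\|G\|_{\mathcal Y}\le1$ and $\tilde G=G-\xi v_0$. After splitting $G$ into two parts, we may assume that it is real on the real axis. The equation $2Fy'+F'y=\tilde G$ has exactly one solution holomorphic at $\tau_+$ and exactly one holomorphic at $\tau_-$, namely
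\begin{equation}
\label{ysol}
y(\tau)=\frac{1}{2\sqrt{F(\tau)}}\int_{\tau_\pm}^\tau\frac{\tilde G}{\sqrt F}.
\end{equation}
They coincide, and define a holomorphic function on $\mathcal S$, if and only if $\int_I\tilde G/\sqrt F=0$. By (\ref{periods}), this condition determines a unique real $\xi$. On $I$, we have $P\le Ce^{-2|x|}$, and the integral of $(\delta_-\delta_+)^{-1/2}$ over any subinterval of length at most 1 is bounded by $C$. So (\ref{Fsize}) gives $|\xi|\le C$, and $|\tilde G|\le CP$.

To estimate $y$, first let $\tau$ be outside the two open discs of radius $1/4$ centered at $\tau_\pm$. There, $|F|\asymp P$. By symmetry, we may assume $\im\tau\ge0$. In (\ref{ysol}), we start from $\tau_*=\tau_+$ if $x\ge0$ and from $\tau_*=\tau_-$ if $x<0$, and we follow the segments
\begin{equation}
\tau_*\ \to\ \tau_*+i/4\ \to\ x+i/4\ \to\ \tau.
\end{equation}
The first segment contributes at most $C\sqrt{P(\tau_*)}$ to the integral. If $|I|\ge1$, this follows directly from (\ref{Fsize}). If $|I|<1$, then $P\asymp1$ near $I$, and $\tilde G$ vanishes somewhere in $I$ because its weighted mean is zero. Cauchy's estimate gives $|\tilde G(\tau_*+is)|\le C(|I|+s)$, while $|F(\tau_*+is)|\ge cs(|I|+s)$, and the bound follows again.

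The other two segments avoid the discs. Hence
\begin{equation}
|y(\tau)|\le\frac{C}{\sqrt{P(x)}}\left[\sqrt{P(\tau_*)}+\left|\int_{\tau_*}^x\sqrt P\,\right|+\sqrt{P(x)}\right]\le C\,[1+d(x)].
\end{equation}
For the last inequality, note that $P(\tau_*)\le CP(x)$. If $x\in J$, then $P$ grows exponentially from $\tau_*$ to $x$, up to constant factors, and the integral is at most $C\sqrt{P(x)}$. If $x\notin J$, then $P\asymp\eta$ between $\tau_*$ and $x$, and $|x-\tau_*|\le C+d(x)$.

It follows that $|F'y|\le CM(1+d)\le CP$, and the differential equation gives $|y'|\le C$ outside the discs. The maximum principle extends the bounds on $y$ and $y'$ to the discs. Thus $\|y\|_{\mathcal X}+|\xi|\le C$, and the lemma is proved.

\section{Quadratures}
\label{sec:appB}

For the oscillator, we differentiate $\int_0^\infty x^\nu e^{-x}L_k^\nu L_m^\nu\,dx=h_m\delta_{km}$ with respect to $\nu$, and use $\partial_\nu L_m^\nu=\sum_{k<m}L_k^\nu/(m-k)$. The normalized matrix elements are
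\begin{equation}
\label{Lag}
(\ln x)_{mm}=\psi(m+\nu+1),\qquad(\ln x)_{km}=-\frac{1}{m-k}\sqrt{\frac{h_k}{h_m}}\quad(k<m).
\end{equation}

For the Kepler problem, $t=\operatorname{artanh}x$, and the polynomials $C_m=C_m^{\nu+1/2}$ are orthogonal for the weight $(1-x^2)^\nu$. Their squared norms $\tilde h_m$ equal $\Gamma(m+2\nu+1)/(m!\,N_m)$, up to a factor independent of $m$. Since $(1-x^2)\,dt/dx=1$, the Gegenbauer equation and an integration by parts give
\begin{equation}
(N_m^2-N_k^2)\int_{-1}^1(1-x^2)^\nu\,t\,C_kC_m\,dx=\int_{-1}^1(1-x^2)^\nu\,(C_m'C_k-C_k'C_m)\,dx.
\end{equation}
We have $C_m'=2\sum_kN_kC_k$, where $k=m-1,m-3,\ldots$ Therefore
\begin{equation}
\label{Geg1}
t_{km}=\frac{2N_k}{N_m^2-N_k^2}\sqrt{\frac{\tilde h_k}{\tilde h_m}}\qquad(k<m,\ m-k\textrm{ odd}).
\end{equation}
The recurrence $2N_kxC_k=(k+1)C_{k+1}+(k+2\nu)C_{k-1}$ then gives the diagonal element (\ref{B}), as well as
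\begin{equation}
\label{Geg2}
(xt)_{km}=\left[\frac{k+2\nu+1}{N_m^2-(N_k+1)^2}+\frac{k}{N_m^2-(N_k-1)^2}\right]\sqrt{\frac{\tilde h_k}{\tilde h_m}}\qquad(k<m,\ m-k\textrm{ even}).
\end{equation}
The elements with $k>m$ follow by symmetry.

\end{document}
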